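# Sharp regret bounds for the Tsallis-INF bandit algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tsallis-INF has a regret of optimal order in both stochastic and adversarial bandits. For small gaps, its best known stochastic guarantee is twice the Lai–Robbins lower bound. Does this factor belong to the algorithm or to its analysis? Our main result shows that the true factor is $3/2$, and that no learning rate $\alpha/\sqrt n$ brings it below $(3+2\sqrt2)/4$.

We also bound the regret of each single round by $O\big(n^{-1}(d+\sum_i\Delta_i^{-1})\big)$, for every $\alpha$ and any number of optimal arms. Finally, for importance-weighted estimates, we identify the regret constant of every i.i.d. instance through a Piecewise Deterministic Markov Process (PDMP).

## 1 Introduction

The Tsallis-INF algorithm of Zimmert and Seldin [16] descends from the forecaster of Audibert and Bubeck [1]. It is the standard example of a policy that performs well both on i.i.d. losses and against an adversary, without knowing which one it faces.

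We first fix the model. At round $n\ge1$, the player draws an arm $I_n\in\{1,\dots,d\}$ from a distribution $p_n$, the environment selects $\ell_n\in[0,1]^d$, and only $\ell_{n,I_n}$ is revealed. Let $\mathcal F_n=\sigma(I_k,\ell_k:k<n)$ and $\mathbb E_n=\mathbb E[\,\cdot\mid\mathcal F_n]$. Given $\mathcal F_n$, the variables $I_n$ and $\ell_n$ are independent. We assume throughout that
$$\mathbb E_n[\ell_{n,i}]=\mu_n+\Delta_i,\tag{1}$$
where the gaps $\Delta_i\ge0$ are deterministic, not all zero, and have minimum $0$. This is the stochastically constrained setting of [12]. It contains the i.i.d. case, in which $\mu_n=\mu$ is constant.

Let $\mathcal A$ be the set of optimal arms ($\Delta_i=0$), $\mathcal S$ its complement, and $N_{n,i}$ the number of draws of arm $i$ up to time $n$. We set
$$r_n=\sum_i\Delta_ip_{n,i},\qquad \bar R_n=\sum_{k\le n}\mathbb E r_k=\sum_i\Delta_i\mathbb EN_{n,i},\qquad H=\sum_{i\in\mathcal S}\frac1{\Delta_i}.$$
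Thus $\bar R_n$ is the *pseudo-regret* and $\mathbb Er_n$ is the *last-iterate regret*.

**Performance of Tsallis-INF.** For i.i.d. Bernoulli losses, Lai and Robbins [8] showed that any policy with subpolynomial regret on all instances satisfies
$$\liminf_n\frac{\bar R_n}{\log n}\ge c_{LR}:=\sum_{i\in\mathcal S}\frac{\Delta_i}{\mathrm{kl}(\mu+\Delta_i,\mu)}.$$
For small gaps, $c_{LR}\sim2\mu(1-\mu)H$, which is $H/2$ at $\mu=1/2$. With reduced-variance estimates and a unique optimal arm, the bound of [16] gives
$$\limsup_n\frac{\bar R_n}{\log n}\le H+O(d).\tag{2}$$
Zimmert and Seldin point out the resulting factor $2$, and their work leaves open whether it can be removed. Later analyses refined the argument of the logarithm [11] and allowed several optimal arms [6, 7]. To our knowledge, the leading constant in (2) has not been improved.

The closest results on individual rounds are due to Zhan, Han and Zhang [13, 14]. For i.i.d. losses, importance-weighted estimates and a learning rate $\alpha/\sqrt n$ with $\alpha<1$, they prove in [13] that
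$$\mathbb Er_n\le C_\alpha\,\frac{d^5\log^4(2d)}{\Delta_{\min}^{8}\,n},\tag{3}$$
where $\Delta_{\min}$ is the smallest positive gap. The tunings of [16], namely $\alpha=2$ and $\alpha=4$, lie outside this range.

**Objectives.** We want to know how much regret Tsallis-INF really incurs, cumulatively and at each round.

Our tool is the *increase of exponent* of Gadat, Panloup and Saadane [4]. They study a penalized Narendra–Shapiro algorithm with step $\gamma_n$, which plays the best of two arms with probability $X_n$. The drift of $(1-X_n)/\gamma_n$ is hard to control near the trap $X_n=0$. They therefore bound this sequence through $(1-X_n)^k/\gamma_n$ with a larger $k$, whose unfavourable drift is summable. We construct a multi-armed counterpart of these sequences for Tsallis-INF. Once the trap is under control, a second passage to higher moments gives the exact constant.

**Outline.** Section 2 defines the algorithm and Section 3 states the results. The regret bounds are proved in Section 4. Section 5 identifies the weak limit of the normalized algorithm, and Section 6 proves that this limit is ergodic. One deterministic estimate is left to the appendix.

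## 2 Definition of the algorithm

### 2.1 Tsallis-INF and its two estimators

Fix $\alpha>0$ and $b\in\{0,1/2\}$. Set $\eta_n=\alpha/\sqrt n$ and $L_1=0$. At round $n$, the vector $p_n$ minimizes
$$p\mapsto p\cdot L_n-\frac4{\eta_n}\sum_i\sqrt{p_i}$$
over the simplex. Then $L_{n+1}=L_n+z_n$, where
$$z_{n,i}=B_{n,i}+\frac{\ell_{n,i}-B_{n,i}}{p_{n,i}}\mathbf 1_{I_n=i},\qquad B_{n,i}=b\,\mathbf 1_{p_{n,i}\ge\eta_n^2}.$$
The choice $b=0$ is the importance-weighted (IW) estimator, and $b=1/2$ is the reduced-variance (RV) estimator of [15]. Both are unbiased. The tunings of [16] are $\alpha=2$ for IW and $\alpha=4$ for RV.

### 2.2 Normalized algorithm

Let $a=\alpha^2/4$ and $w_n=2/\eta_n=\sqrt{n/a}$. For a nonempty set $A$ of arms and $w>0$, let $\Lambda_A(L,w)$ be the unique $\lambda<\min_{i\in A}L_i$ such that
$$\sum_{i\in A}\frac{w^2}{(L_i-\lambda)^2}=1.$$
We omit $A$ when it contains all the arms. The function $\Lambda_A$ decreases in $w$. It is concave in $L$, because its hypograph is convex. Its gradient in $L$ is the probability vector on $A$ proportional to $(L_i-\Lambda_A)^{-3}$.

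Put $\lambda_n=\Lambda(L_n,w_n)$, $x_{n,i}=L_{n,i}-\lambda_n$ and $Y_{n,i}=x_{n,i}/n$. The optimality conditions give
$$p_{n,i}=\frac{w_n^2}{x_{n,i}^2},\qquad np_{n,i}=\frac1{aY_{n,i}^2}.\tag{4}$$
In particular $x_{n,i}\ge w_n$. The growth of $w_n$ pulls $p_n$ towards the uniform distribution. It will play the part of the penalty in [4].

In all that follows, $C$ and $O(\cdot)$ involve constants that depend only on $\alpha$. The symbols $K$, $\kappa$ and $O_K(\cdot)$ involve positive constants that may also depend on the instance.

## 3 Main results

### 3.1 Regret of Tsallis-INF

We begin with a non-asymptotic bound, on which the other results rest.

**Theorem 3.1.** *For every $\alpha>0$, both estimators, and all $n\ge1$,*
$$\mathbb Er_n\le C\min\left\{\frac{H+d}n,\sqrt{\frac dn}\right\}.$$

**Remark 3.1.** If the optimal arm is unique, then $d\le2H$, so $\mathbb Er_n\le CH/n$. This replaces the factor $d^5\Delta_{\min}^{-8}\log^4(2d)$ in (3) by the optimal one. Indeed, (4), (11) below and Jensen's inequality give $\liminf_n n\mathbb Er_n\ge H/a$, as shown in [13] for $\alpha<1$. The second bound, $\sqrt{d/n}$, is the minimax order of the simple regret [2].

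Our main theorem identifies the leading constant. Define
$$\Psi(v)=\frac{(1+v)(2+v)}{2a}.$$

**Theorem 3.2.** *Let $i\in\mathcal S$, and let $0\le v_-\le v_+\le a$ be such that $v_-\le a\,\mathbb E_n[(\ell_{n,i}-b)^2]\le v_+$ a.s. for all $n$. Then*
$$\frac{\Psi(v_-)}{\Delta_i^2}-\frac C{\Delta_i}\le\liminf_n\frac{\mathbb EN_{n,i}}{\log n}\le\limsup_n\frac{\mathbb EN_{n,i}}{\log n}\le\frac{\Psi(v_+)}{\Delta_i^2}+\frac C{\Delta_i}.$$

For i.i.d. losses one can take $v_-=v_+$, so the leading terms agree.

**Corollary 3.1.** *(a) For RV with $\alpha=4$,*
$$\limsup_n\frac{\bar R_n}{\log n}\le\frac34H+Cd.$$
*If the losses take values in $\{0,1\}$, then also $\liminf_n\bar R_n/\log n\ge\frac34H-Cd$.*

*(b) Fix $\alpha$, $b$, $d$ and $\mu\in(0,1)$, and consider i.i.d. Bernoulli losses whose gaps tend to $0$. Let $m_2=\mu(1-\mu)+(\mu-b)^2$ and $v=am_2$. Then the lower and upper limits in $n$ of $\bar R_n/(c_{LR}\log n)$ both tend to*
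$$\frac{m_2}{\mu(1-\mu)}\cdot\frac{(1+v)(2+v)}{4v}\ \ge\ \frac{3+2\sqrt2}4\approx1.457.$$

**Remark 3.2.** For RV at $\mu=1/2$, the ratio equals $3/2$ when $\alpha=4$, and reaches its minimum $(3+2\sqrt2)/4$ at $\alpha=2^{9/4}$. So the factor $2$ is not tight, but no value of $\alpha$ makes Tsallis-INF asymptotically optimal. These statements concern Tsallis-INF and give no lower bound for other policies.

### 3.2 Convergence of the normalized algorithm

We now take i.i.d. losses and the IW estimator. Fix $i\in\mathcal S$ and let $\ell$ have the law of $\ell_{1,i}$. Consider the PDMP on $(0,\infty)$ with generator
$$\mathcal Lf(y)=-(\mu+y)f'(y)+\frac1{ay^2}\,\mathbb E\big[f(y+a\ell y^2)-f(y)\big].\tag{5}$$
It has a unique invariant distribution $\pi_i$ (Proposition 3.1 below).

**Theorem 3.3.** *For every $\alpha>0$, $Y_{n,i}$ converges in distribution to $\pi_i$. The constant $c_i=\int(ay^2)^{-1}\pi_i(dy)$ is finite, and*
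$$n\,\mathbb Ep_{n,i}\longrightarrow c_i,\qquad \frac{N_{n,i}}{\log n}\longrightarrow c_i\quad\text{in }L^1.$$
*In particular, $\bar R_n/\log n\to\sum_{i\in\mathcal S}\Delta_ic_i$.*

**Remark 3.3.** When the optimal arm is unique, all the counts are thus asymptotically deterministic, which is the stability property of Lai and Wei [9]. For RV, the threshold in $B_{n,i}$ makes the limiting dynamics discontinuous. In that case we prove the two-sided estimate of Theorem 3.2, but not the existence of the limit.

### 3.3 Ergodicity of the limiting process

Let $V(y)=y+1/y$, and let $(\mathsf T_t)$ be the semigroup of (5).

**Proposition 3.1.** *The process (5) is non-explosive and has a unique invariant distribution $\pi_i$. There exist $t_*>0$ and $\rho<1$ such that, for every probability measure $\nu$ and every $k\ge0$,*
$$\|\nu\mathsf T_{kt_*}-\pi_i\|_{TV}\le K\rho^k\,\nu(V).$$

## 4 Proof of the regret bounds (Theorems 3.1 and 3.2)

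### 4.1 Notation

When $n$ is fixed we drop it from the notation, and a prime on a sequence denotes its value at time $n+1$. We write
$$P=\sum_{i\in\mathcal S}p_i,\qquad Q=\sum_ip_i^{3/2},\qquad q_i=\frac{p_i^{3/2}}Q,\qquad \bar\Delta=\sum_iq_i\Delta_i,\qquad \sigma=\frac{\sqrt{p_I}}Q.$$
The vector $q$ is the gradient of $\Lambda$, and $d^{-1/2}\le Q\le1$. Since $p_{\max}^{3/2}\le Q$,
$$\sigma\le\sqrt d,\qquad \mathbb E_n\sigma=1,\qquad \mathbb E_n\sigma^2\le\frac{\sqrt{p_{\max}}}Q\le\frac1{p_{\max}}.\tag{6}$$

The increments are denoted by
$$s=\lambda'-\lambda,\qquad \zeta_i=x_i'-x_i=z_i-s,\qquad u_i=\zeta_i/x_i.$$
With $g(u)=(1+u)^{-2}$, formula (4) gives
$$p_i'=\Big(1+\frac1n\Big)p_i\,g(u_i).\tag{7}$$
Finally, let $H_n=\min(H,\sqrt{dn})$ and $n_0=\lceil(64a+2)d\rceil$. Then $w_n\ge8\sqrt d$ for $n\ge n_0$. At any fixed time all these variables are bounded, so no question of integrability arises.

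### 4.2 Evolution of $(x_n)_{n\ge1}$

Lemma A.1 shows that, for all $n\ge1$,
$$z_i\ge-\frac{x_i}4,\qquad -6\sigma-\sqrt d\,(w'-w)\le s\le q\cdot z\le1+\sigma.\tag{8}$$

**Lemma 4.1.** *Let $n\ge n_0$.*

*(i) We have $u_i\ge-1/2$, $|s|\le C(1+\sigma)$, $\mathbb E_n|\zeta_i|\le C$ and $\mathbb E_nu_i^2\le C/n$.*

*(ii) We have $\mathbb E_n\zeta_i=\Delta_i-\bar\Delta+\beta$, where $\beta=\mathbb E_n[q\cdot z-s]$ satisfies*
$$\frac1{n+1}\le\frac{2Q\beta}w\le\frac Cn.$$

*(iii) We have $|p_i'-p_i|\le Cp_i(|u_i|+1/n)$, $P'\le8P$ and $|P'-P|\le C/\sqrt n$.*

*(iv) For $j\in\mathcal A$, $\mathbb Ex_{n,j}\le C\sqrt{dn}$.*

*Proof.* (i) By (6) and (8), $s\le2\sqrt d\le x_i/4$, so $u_i\ge-1/2$. Also $\sqrt d\,(w'-w)\le C$, which gives the bound on $|s|$. Hence
$$|\zeta_i|\le C(1+\sigma)+\mathbf 1_{I=i}/p_i.$$
By (6), $\mathbb E_n|\zeta_i|\le C$ and $\mathbb E_n\zeta_i^2\le C/p_i$. It remains to use $p_ix_i^2=n/a$.

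(ii) The formula for $\mathbb E_n\zeta_i$ follows from (1). Write $g(u)=1-2u+g_2(u)$, where $0\le g_2(u)\le8u^2$ for $u\ge-1/2$. Summing (7) over $i$ and using $p_i/x_i=Qq_i/w$, we get
$$\frac{2Q}w(q\cdot z-s)=\frac1{n+1}+\sum_ip_i\,g_2(u_i).$$
Now take the conditional expectation and apply (i).

(iii) The first two claims follow from (7), since $g$ is Lipschitz and bounded by $4$ on $[-1/2,\infty)$. For the third,
$$\sum_ip_i|u_i|=\frac1w\sum_ip_i^{3/2}|\zeta_i|\le\frac{CQ(1+\sigma)+\sqrt{p_I}}w\le\frac Cw.$$

(iv) We have $x_{1,j}=w_1\sqrt d$. By (8) and $\mathbb E_k\sigma_k=1$, each step adds at most $7+\sqrt d\,(w_{k+1}-w_k)$ in expectation. Thus $\mathbb Ex_{n_0,j}\le Cd$. For $k\ge n_0$, (ii) gives $\mathbb E_k\zeta_{k,j}\le\beta_k\le C\sqrt{d/k}$, and we sum over $k$. ∎

### 4.3 Increase of exponent

We now show that $r_n$ is mean-reverting, up to a term that carries a high power of $P_n$.

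**Proposition 4.1.** *For $n\ge n_0$,*
$$\mathbb E_nr'\le\Big(1-\frac2n\Big)r+\frac{CH_n}{n^2}+\frac Cn\,P^6\bar\Delta.$$

*Proof.* By (7) and Lemma 4.1,
$$\mathbb E_np_i'\le\Big(1+\frac1n\Big)\Big[p_i-\frac{2p_i^{3/2}}w(\Delta_i-\bar\Delta+\beta)+\frac{Cp_i}n\Big].$$
Multiply by $\Delta_i$ and sum over $i$. Using $\sum_iq_i(\Delta_i-\bar\Delta)=0$ and the lower bound on $\beta$, we obtain
$$\mathbb E_nr'\le\Big(1-\frac2n\Big)r+\frac{C_1}nr-\frac2w\sum_ip_i^{3/2}(\Delta_i-\bar\Delta)^2-\frac{\bar\Delta}n,\tag{9}$$
where $C_1$ depends only on $\alpha$. The last term is the effect of the penalty. We split $r$ according to the size of the gaps.

If $i\in\mathcal S$ and $\Delta_i\ge2\bar\Delta$, arm $i$ contributes to the two middle terms at most
$$\frac{C_1\Delta_ip_i}n-\frac{\Delta_i^2p_i^{3/2}}{2w}.$$
This is positive only when $\Delta_i\sqrt{p_i}\le C/\sqrt n$. It is therefore at most $C\min\{\Delta_i^{-1}n^{-2},\sqrt{p_i}\,n^{-3/2}\}$, and these bounds sum to at most $CH_n/n^2$.

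The other arms contribute at most $2P\bar\Delta$ to $r$. Together with the penalty, they leave
$$\frac{\bar\Delta}n(2C_1P-1)\le\frac{\bar\Delta}n(2C_1P)^6.\qquad∎$$

### 4.4 Bound for the higher-order term

For $\theta\in(0,1)$ and an integer $k\ge1$, define
$$\xi_n^\theta=\Lambda_{\mathcal A}\Big(x_n,\frac{w_n}{\sqrt{1-\theta}}\Big),\qquad Z_n^{(k)}=\int_0^1k\theta^{k-1}(\xi_n^\theta)_+\,d\theta.$$
The map $\theta\mapsto\xi_n^\theta$ is decreasing and vanishes at $\theta=P_n$. Also $\xi_n^\theta\le x_{n,j}$ for $j\in\mathcal A$.

For two arms and small $P_n$, one finds $Z_n^{(k)}\sim P_n^{k+1}/((k+1)\eta_n)$. These are therefore the counterparts of the sequences of [4]. Comparing the algorithm with its restriction to the optimal arms is an idea of Ito [6].

**Lemma 4.2.** *For $n\ge n_0$, with $C_k$ depending only on $\alpha$ and $k$,*
$$\mathbb E_nZ^{(k)}_{n+1}\le Z^{(k)}_n-P^k\bar\Delta+C_k\frac{P^{k-1}}{Q\sqrt n}.$$

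*Proof.* Since $\Lambda_{\mathcal A}$ is concave in its first argument and decreasing in the second,
$$\xi_{n+1}^\theta\le\xi_n^\theta+D^\theta,\qquad D^\theta=q^\theta\cdot\zeta,$$
where $q^\theta$ is an $\mathcal F_n$-measurable probability vector on $\mathcal A$. By Lemma 4.1, $\mathbb E_nD^\theta=\beta-\bar\Delta$ and $\mathbb E_n|D^\theta|\le C$.

Recall that $\xi_n^\theta>0$ exactly when $\theta<P$, and $\xi_{n+1}^\theta>0$ exactly when $\theta<P'$. Checking the four possible cases gives
$$(\xi_{n+1}^\theta)_+\le(\xi_n^\theta+D^\theta)\mathbf 1_{\theta<P}+|D^\theta|\,\mathbf 1_{\{\theta\text{ between }P\text{ and }P'\}}.$$
By Lemma 4.1(iii), the last indicator is at most that of the $\mathcal F_n$-measurable set $\{\theta\le8P,\ |\theta-P|\le C/\sqrt n\}$. Taking expectations and integrating in $\theta$,
$$\mathbb E_nZ_{n+1}^{(k)}\le Z_n^{(k)}+P^k(\beta-\bar\Delta)+C_k\frac{P^{k-1}}{\sqrt n}.$$
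We conclude with $\beta\le C/(Q\sqrt n)$ and $P,Q\le1$. ∎

**Proposition 4.2.** *For $N\ge n_0$, $\ \sum_{n=n_0}^N\mathbb E[P_n^6\bar\Delta_n]\le C(d+H_N)$.*

*Proof.* Apply Lemma 4.2 with $k=6$, and set
$$\Gamma_n=\frac{C_6P^5}{Q\sqrt n}-\frac12P^6\bar\Delta.$$
Lemma 4.1(iv) gives $\mathbb EZ_{n_0}^{(6)}\le Cd$. It is thus enough to show that $\sum_{n=n_0}^N\Gamma_n\le CH_N$ along every path. The bound $\Gamma_n\le C\sqrt{d/n}$ gives $C\sqrt{dN}$, and it remains to obtain $CH$.

For $y\ge0$ let $h(y)=\sum_{i\in\mathcal S}(\Delta_i+y)^{-2}$. For $t>0$ let $\varepsilon(t)=\inf\{y\ge0:h(y)\le t\}$. The function $\varepsilon$ is nonincreasing, and by Fubini's theorem
$$\int_0^\infty\varepsilon(t)\,dt=\int_0^\infty h(y)\,dy=H.$$
Hölder's inequality gives
$$Q(\bar\Delta+y)\ge\sum_{i\in\mathcal S}(\Delta_i+y)p_i^{3/2}\ge P^{3/2}h(y)^{-1/2}.$$
Choose $y=\varepsilon(cP^5n)$ with $c=1/(4C_6^2)$. Then $\frac12P^6(\bar\Delta+y)\ge C_6P^5/(Q\sqrt n)$, so that
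$$\Gamma_n\le\frac12P^6\varepsilon(cP^5n)\le3\int_0^1\theta^5\varepsilon(c\theta^5n)\,d\theta.$$
The last bound is deterministic. Since $\sum_{n\ge1}\varepsilon(c\theta^5n)\le H/(c\theta^5)$, its sum over $n$ is at most $3H/c$. ∎

The exponent $6$ was chosen so that the powers of $\theta$ cancel in this last step.

**Proof of Theorem 3.1.** For $n\le n_0$ it suffices to use $r_n\le1$. For $n\ge n_0$, put $y_n=(n-1)(n-2)\mathbb Er_n$. Proposition 4.1 gives
$$y_{n+1}\le y_n+CH_n+Cn\,\mathbb E[P_n^6\bar\Delta_n].$$
By Proposition 4.2, $y_n\le n_0^2+Cn(d+H_n)$. Hence $\mathbb Er_n\le C(d+H_n)/n$, and the theorem follows because $d\le\sqrt{dn}$. ∎

We record three consequences for a fixed instance. First, $\bar\Delta\le\sqrt d\,P^{3/2}$, so $P^6\bar\Delta\ge\theta^5/d^2$ on $\{\bar\Delta>\theta\}$. Proposition 4.2 then yields
$$\sum_n\mathbb P(\bar\Delta_n>\theta)<\infty\quad\text{for every }\theta>0.\tag{10}$$
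In particular $\mathbb E\bar\Delta_n\to0$.

Next, for $i\in\mathcal S$ and $j\in\mathcal A$, we have $\mathbb Ex_{n,i}=(n-1)\Delta_i+\mathbb Ex_{n,j}$. Lemma 4.1(iv) and Theorem 3.1 give the other two consequences:
$$\mathbb EY_{n,i}\longrightarrow\Delta_i,\qquad \sup_n\mathbb EY_{n,i}^{-2}<\infty.\tag{11}$$

### 4.5 Proof of Theorem 3.2 and Corollary 3.1

Fix $i\in\mathcal S$ and drop this index. Let $U=1/Y$ and $v_n=a\,\mathbb E_n(\ell_{n,i}-b)^2$. For a sequence of random variables $(W_n)$, write
$$\mathsf M_N[W]=\frac1{\log N}\sum_{n=n_0}^N\frac{\mathbb EW_n}n.$$
We call $W$ *negligible* if $\mathsf M_N[|W|]\to0$. By (4),
$$\frac{\mathbb EN_{N,i}}{\log N}=\frac1a\mathsf M_N[U^2]+o(1).\tag{12}$$

**Negligible terms.** Let $\delta=\beta-\bar\Delta$. Since $U^2\le an$, (11) gives, for every $\theta>0$,
$$\mathbb E[\bar\Delta U^2]\le K\theta+an\,\mathbb P(\bar\Delta>\theta).$$
By (10), $\bar\Delta U^2$ is negligible. As $0\le\beta\le K/\sqrt n$, so are $\delta U^2$ and $\delta U$. The sequences $p$ and $pU$ are negligible too, because $\mathbb E[pU]\le(\mathbb Ep\cdot\mathbb EU^2)^{1/2}\to0$.

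**Moments of one step.** We have
$$\zeta=\frac{\ell-B}p\mathbf 1_{I=i}+B-s,\qquad |B-s|\le K.$$
Moreover $n/x^2=ap$, and $B\ne b$ can only occur if $Y>1/(2a)$. It follows that
$$n\mathbb E_nu=(\Delta+\delta)U,\qquad n\mathbb E_nu^2=v_n+O(Y)+O_K(p),\qquad n\mathbb E_n|u|^3\le4a^2Y+Kp.$$

**Two drift identities.** We have $Y'=\frac n{n+1}Y(1+u)$. On the whole half-line $u\ge-1/2$,
$$\log(1+u)=u-\frac{u^2}2+O(|u|^3),\qquad \frac1{1+u}=1-u+u^2+O(|u|^3).$$
Therefore, up to negligible terms,
$$n\,\mathbb E_n[\log Y'-\log Y]=\Delta U-1-\frac{v_n}2+O(Y),$$
$$n\,\mathbb E_n[U'-U]=(1+v_n)U-\Delta U^2+O(1).$$
Each identity ties one power of $U$ to the next.

Apply $\mathsf M_N$ to both. The left-hand sides telescope and tend to $0$, since $\mathbb E|\log Y_n|$ and $\mathbb EU_n$ are bounded by (11). Also $\mathsf M_N[Y]\to\Delta$. We obtain
$$\Delta\,\mathsf M_N[U]=1+\tfrac12\mathsf M_N[v]+O(\Delta)+o(1),$$
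$$\Delta^2\,\mathsf M_N[U^2]=\Delta\,\mathsf M_N[(1+v)U]+O(\Delta)+o(1).$$
Thus, up to $O(\Delta)+o(1)$, the quantity $\Delta^2\mathsf M_N[U^2]$ lies between $(1+v_-)(1+v_-/2)$ and $(1+v_+)(1+v_+/2)$. Together with (12), this proves Theorem 3.2. ∎

**Proof of Corollary 3.1.** For (a), we have $a=4$ and $4(\ell-\frac12)^2\le1$, with equality when $\ell\in\{0,1\}$. Since $\Psi(1)=3/4$, it remains to multiply Theorem 3.2 by $\Delta_i$ and sum over $i$.

For (b), both limits of $\bar R_n/\log n$ are $(\Psi(v)+o(1))H$ as the gaps tend to $0$, while $c_{LR}\sim2\mu(1-\mu)H$. Substituting $a=v/m_2$ gives the stated ratio. The inequality follows from $m_2\ge\mu(1-\mu)$ and $v+2/v\ge2\sqrt2$. ∎

## 5 Weak limit of the normalized algorithm (Theorem 3.3)

Here the losses are i.i.d. and $b=0$. We fix $i\in\mathcal S$ and write $Y_n=Y_{n,i}$ and $\pi=\pi_i$. The overall plan is the one Lamberton and Pagès [10] used for the penalized bandit, which was extended in [4]. A diffusion model for Tsallis-INF appears in [14] as a heuristic. The jumps in (5) reflect the fact that a single draw of arm $i$ moves $Y_n$ by an amount of order one.

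### 5.1 Identification of the generator

**Lemma 5.1.** *For $f\in C_c^\infty(0,\infty)$,*
$$\mathbb E\,\big|n\,\mathbb E_n[f(Y_{n+1})-f(Y_n)]-\mathcal Lf(Y_n)\big|\longrightarrow0.$$

*Proof.* We have
$$(n+1)Y'=nY+an\ell Y^2\mathbf 1_{I=i}-s,\qquad |s|\le K,$$
and $Y/4\le Y'\le Y+aY^2+K/n$. For large $n$, both terms in the statement therefore vanish unless $Y$ lies in a fixed compact subset of $(0,\infty)$. On that set, $p=1/(anY^2)$ is of order $1/n$.

On $\{I=i\}$, $Y'=Y+a\ell Y^2+O_K(1/n)$, which produces the jump part of $\mathcal L$. On $\{I\neq i\}$, $Y'-Y=-(Y+s)/(n+1)$. Since $\mathbb E_ns=\mu+\bar\Delta-\beta$, this produces the transport part. The total error is at most a constant times $\bar\Delta+n^{-1/2}$, whose expectation tends to $0$. ∎

### 5.2 Uniform integrability

**Lemma 5.2.** *The sequence $(nr_n)_{n\ge1}$ is uniformly integrable.*

*Proof.* Let $W=nr$ and $G=\{\bar\Delta\le\Delta_{\min}/2\}$. On $G$, Hölder's inequality gives
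$$\sum_jp_j^{3/2}(\Delta_j-\bar\Delta)^2\ge\frac14\sum_j\Delta_j^2p_j^{3/2}\ge\frac{r^{3/2}}{4\sqrt H}.$$
By (9), and by Lemma 4.1 with Minkowski's inequality,
$$\mathbb E_n[W'-W]\le\frac Wn\big(C-\kappa\sqrt W\,\mathbf 1_G\big),\qquad \mathbb E_n(W'-W)^2\le\frac{CW^2}n.$$

We raise the exponent from $1$ to $2$ below a level $M$, by using $f(y)=y^2/(y+M)$. This function satisfies $f(y)\le yf'(y)\le2f(y)$ and, for $y,\tilde y\ge0$,
$$f(\tilde y)\le f(y)+f'(y)(\tilde y-y)+\frac{(\tilde y-y)^2}{y+M}.$$
Hence
$$\mathbb E_nf(W')\le f(W)+\frac{f(W)}n\big(C-\kappa\sqrt W\,\mathbf 1_G\big).$$
On $G$ we use $f(W)\le W^2/M$, and on $G^c$ we use $f(W)\le n$. With $K$ independent of $M$, this gives
$$n\,\mathbb Ef(W_{n+1})\le(n-1)\,\mathbb Ef(W_n)+\frac KM+Cn\,\mathbb P(G_n^c).$$
By (10) and Kronecker's lemma, $\limsup_n\mathbb Ef(W_n)\le K/M$. Since $y\mathbf 1_{y\ge M}\le2f(y)$ and each $W_n$ is bounded, the lemma follows. ∎

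### 5.3 Proof of Theorem 3.3

We use the following result [3, Chapter 4, Proposition 9.19]. Let $E$ be locally compact and separable. Let $\mathcal L$ be an operator on $C_0(E)$ that satisfies the positive maximum principle, whose domain is a dense algebra, and whose martingale problem is well posed. Then a family of probability measures that solves the forward equation is determined by its initial value.

This applies to (5) with domain $C_c^\infty(0,\infty)$. Indeed, $\mathcal L$ maps this space into $C_c(0,\infty)$. Well-posedness follows by localization, because the flow is smooth, the jump rate is locally bounded, and the process does not explode.

**A mixing property.** Let $m_j\to\infty$ and $n_j/m_j\to\infty$. Let $\phi_j$ be $\mathcal F_{m_j}$-measurable with values in $[0,1]$. We claim that, for every bounded continuous $f$,
$$\mathbb E\big[\phi_j\big(f(Y_{n_j})-\pi(f)\big)\big]\longrightarrow0.\tag{13}$$

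For $t\in\mathbb R$ and large $j$, define the finite measure $\nu_t^j$ by
$$\nu_t^j(f)=\mathbb E\big[\phi_jf(Y_{\lfloor n_je^t\rfloor})\big].$$
By (11), $\nu_t^j(V)\le K$, so these measures are tight on $(0,\infty)$. By Lemma 5.1, the maps $t\mapsto\nu_t^j(f)$ are asymptotically equi-Lipschitz on compact intervals for each $f\in C_c^\infty$.

Any subsequence thus has a further subsequence along which $\nu_t^j\to\nu_t$ weakly for all $t$. The limits have a common mass $m=\lim\mathbb E\phi_j$. They satisfy $\nu_t(V)\le K$ and, by Lemma 5.1,
$$\nu_t(f)-\nu_{t_0}(f)=\int_{t_0}^t\nu_\tau(\mathcal Lf)\,d\tau,\qquad f\in C_c^\infty.$$
If $m=0$, (13) is clear along this subsequence. Otherwise, uniqueness for the forward equation gives $\nu_0=\nu_{-kt_*}\mathsf T_{kt_*}$ for every $k$. Letting $k\to\infty$ in Proposition 3.1 yields $\nu_0=m\pi$. This proves (13).

**Conclusion.** Taking $\phi_j=1$ shows that $Y_n$ converges in distribution to $\pi$. By Lemma 5.2, $np_{n,i}=1/(aY_n^2)$ is uniformly integrable. Hence $c_i<\infty$ and $n\mathbb Ep_{n,i}\to c_i$.

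By (13), the covariance of $f(Y_m)$ and $f(Y_n)$ tends to $0$ as $m\to\infty$ and $n/m\to\infty$. Consequently,
$$\frac1{\log n}\sum_{k\le n}\frac{f(Y_k)}k\longrightarrow\pi(f)\quad\text{in }L^2.$$
Truncation and uniform integrability extend this, in $L^1$, to $f(y)=1/(ay^2)$. In other words, $\sum_{k\le n}p_{k,i}/\log n\to c_i$ in $L^1$. Finally, $N_{n,i}-\sum_{k\le n}p_{k,i}$ is a martingale with variance $O_K(\log n)$, so it does not affect the limit. ∎

## 6 Ergodicity of the PDMP (Proposition 3.1)

We use Harris' theorem in the form given in [5]. Suppose that a Markov kernel $\mathsf T$ satisfies $\mathsf TV\le\gamma V+K_0$ with $\gamma<1$. Suppose also that the measures $\mathsf T(y,\cdot)$ dominate a common nonzero measure for $y\in\{V\le R\}$, where $R>2K_0/(1-\gamma)$. Then $\mathsf T$ has a unique invariant distribution, and $\mathsf T^k(y,\cdot)$ converges to it geometrically in total variation, with prefactor $K(1+V(y))$.

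**Lyapunov function.** Since $\mathbb E\ell=\mu+\Delta_i$, we have $\mathcal Ly=\Delta_i-y$ and
$$\mathcal L\Big(\frac1y\Big)=\frac1{y^2}\Big(\mu+y-\mathbb E\frac\ell{1+a\ell y}\Big)\le-\frac{\Delta_i}{y^2}+\frac{1+a}y.$$
Thus $\mathcal LV\le K_0-V$ for some $K_0\geq1$. The sublevel sets of $V$ are compact. So the process does not explode, and $\mathsf T_tV\le e^{-t}V+K_0$.

**Minorization.** Jumps may have a deterministic size, so, as in [4], the smoothing has to come from the jump times. Let $[y_1,y_2]=\{V\le4K_0\}$ and fix $y_0\in(0,y_1)$.

Start from $y_0$ and consider the paths that flow down to a nearby point $y$, jump above $y_0$, and flow back to $y_0$ without another jump. These paths have positive probability, since $\mathbb P(\ell>0)>0$. The flow multiplies $y+\mu$ by $e^{-t}$, so their duration is
$$\log\Big(1+\frac{a\ell y^2}{y+\mu}\Big).$$
For fixed $\ell>0$, this has a nonzero derivative with respect to the jump time. The return time to $y_0$ therefore has a nonzero absolutely continuous component.

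The convolution square of a bounded integrable function is continuous. Hence the law of the second return time dominates a positive multiple of Lebesgue measure on some interval. By further convolutions, later return times do so on arbitrarily long intervals.

Let $\tau$ be the time the flow takes from $y_2$ to $y_0$. Choose a return time whose law dominates a positive multiple of Lebesgue measure on an interval $[t_1,t_1+\tau+1]$, and put $t_*=t_1+\tau+1$.

From any $y\in[y_1,y_2]$, the process reaches $y_0$ without jumping, at a deterministic time at most $\tau$, with probability bounded below. So it is at $y_0$ at a stopping time whose law dominates $\kappa\,dt$ on $[t_*-1,t_*]$, with $\kappa$ independent of $y$. The strong Markov property gives
$$\mathsf T_{t_*}(y,\cdot)\ge\kappa\int_0^1\mathsf T_t(y_0,\cdot)\,dt,\qquad y\in[y_1,y_2].$$

Since $t_*\ge1$, we have $4K_0>2K_0/(1-e^{-t_*})$, and Harris' theorem applies to $\mathsf T_{t_*}$. Its invariant distribution is unique, and is therefore invariant under the whole semigroup. ∎

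## A Technical result for the normalizing constant

**Lemma A.1.** *The inequalities (8) hold for every $n\ge1$.*

*Proof.* Concavity of $\Lambda$ in $L$ and its monotonicity in $w$ give $s\le q\cdot z$. Moreover $q\cdot z\le\frac12+q_I/p_I\le1+\sigma$.

Let $J=B_I/p_I$, so that $z\ge-J\mathbf e_I$ coordinatewise. If $J>0$, then $p_I\ge\eta^2=4/w^2$ and $J/x_I=1/(2w\sqrt{p_I})\le1/4$. This proves $z_i\ge-x_i/4$.

Implicit differentiation gives $\partial_w\Lambda=-1/Q\ge-\sqrt d$ at every point. Hence
$$s\ge-m-\sqrt d\,(w'-w),\qquad m:=\lambda-\Lambda(L-J\mathbf e_I,w)\ge0,$$
and it remains to prove that $m\le6\sigma$.

The equation defining $m$ and the convexity of $g$ yield
$$\sum_ip_i\Big[1-g\Big(\frac m{x_i}\Big)\Big]=p_I\Big[g\Big(\frac{m-J}{x_I}\Big)-g\Big(\frac m{x_I}\Big)\Big]\le p_I\Big[g\Big(-\frac J{x_I}\Big)-1\Big].$$
For $y\in[0,1/4]$ we have $g(-y)-1\le\frac{28}9y\le\frac79$. The right-hand side is therefore at most $\min\{\frac79p_I,\ 2\sqrt{p_I}/w\}$.

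Keep only the arm of largest probability on the left-hand side. The first bound gives $g(m/x_{\min})\ge2/9$, so $m\le2x_{\min}$. Since $1-g(y)\ge y/3$ on $[0,2]$, the left-hand side is then at least $mQ/(3w)$. The second bound gives $m\le6\sqrt{p_I}/Q=6\sigma$. ∎
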